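\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{A\text{-}\mathrm{Mod}}
\newcommand{\D}{\mathcal{D}(A)}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
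\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rA}{\widetilde{\mathfrak{A}}}
\newcommand{\spi}{\pi^{\mathrm{st}}}
\newcommand{\Nil}{(\mathrm{Sp}_X)^{\mathbb{Q}}_{\mathrm{f.t.,nil,bbl}}}
\newcommand{\Fht}{\mathcal{D}(A)^{\mathrm{op}}_{\mathrm{f.h.t.}}}

\title{Flags and algebraic models for rational parametrised spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braunack-Mayer has shown that, over a nilpotent space with finite Betti numbers, the rational parametrised spectra that are nilpotent, bounded below and of finite type form a homotopy category dual to that of the modules of finite homotopical type over a Sullivan model of the base. In this article we give a short proof.

Each of the two categories consists exactly of the limits of \emph{flags}: towers assembled from shifts of one fixed object, in order of degree. A pair of exact adjoint functors exchanges the two fixed objects, and the Hurewicz theorem allows us to pass to the limit. The argument applies to every connected base space.
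\end{abstract}

\noindent{\small\textit{Keywords:} rational homotopy theory, parametrised spectra, differential graded modules, flags}

\tableofcontents

\section{Introduction}
The purpose of this article is to give a short proof of the Sullivan-type classification of rational parametrised spectra.

A spectrum parametrised by a space $X$ is a local system of spectra on $X$. Its rational cohomology is a module over $H^\bullet(X;\Q)$, and one may ask whether a cochain-level form of this module determines the local system rationally. F\'elix, Murillo and Tanr\'e \cite{FMT} computed rational fibrewise stable maps as $\mathrm{Ext}$-groups of differential graded modules. Braunack-Mayer then obtained equivalences of categories, first over simply connected spaces in terms of Quillen's models \cite{BM1}, and afterwards over nilpotent spaces with finite Betti numbers in terms of Sullivan's \cite[Theorem 4.20]{BM2}. Naef and Stoll \cite{NS} have recently extended the second equivalence to an equivariant setting and used it to model the fibrewise THH transfer.

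We prove this second equivalence in the following more general form. Here $\fA(X)$ is the commutative differential graded algebra (cdga) of polynomial forms on $X$, and $\D$ is the $\infty$-category of differential graded modules over a cdga $A$.

\begin{mainthm}
Let $X$ be a connected space and let $A\to\fA(X)$ be a quasi-isomorphism of cdgas. The adjunction $(\fM\dashv\fP)$ of Proposition \ref{prop:adj} restricts to an adjoint equivalence
\[
\fM\colon\Nil\;\rightleftarrows\;\Fht\;:\!\fP
\]
between:
\begin{itemize}
\item the rational $X$-spectra that are of finite type, nilpotent and bounded below; and
\item the opposite of the $\infty$-category of $A$-modules of finite homotopical type.
\end{itemize}
\end{mainthm}

\noindent The conditions on the two sides are those of \cite{BM2}, and are recalled in Definitions \ref{def:nil} and \ref{def:fht}. The theorem of \cite{BM2} is the case in which $A$ is cofibrant, connected and of finite homotopical type and $X$ is its spatial realisation. We check in Section \ref{S:strict} that our functors are then the derived functors appearing there.

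The idea of the proof is that the two sets of conditions are really a single condition. Given an object $U$ of a stable $\infty$-category, a \emph{$U$-flag} is a tower whose layers are shifts $\Sigma^kU$, with $k$ increasing weakly to infinity. A minimal module of finite type is an $A$-flag read in the opposite category. On the topological side, nilpotence provides an invariant linear functional on the lowest homotopy group, and removing one such functional at a time produces a flag on the constant family $\Q_X$ with fibre $H\Q$. Exact functors preserve flags. So all that we need is an adjunction that exchanges $\Q_X$ with $A$ and respects the limits of flags.

Induction over extensions by constant Eilenberg--Mac Lane objects also drives the proof in \cite{BM2}, and its unstable ancestor is due to Bousfield and Gugenheim \cite{BG}. The present argument is simpler than that of \cite{BM2} in three ways.
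\begin{itemize}
\item Flags are built directly from the Hurewicz theorem. We need neither parametrised Postnikov sections nor the classification of fibrewise Eilenberg--Mac Lane spectra by way of module spectra over the loop group.
\item The adjunction comes from one unstable Quillen pair and the universal property of stabilisation. Augmented algebras and module cospectra do not appear.
\item The unit, the counit and the preservation of the finiteness conditions are handled together, with one connectivity estimate. The only value of $\fP$ that we compute is $\fP(A)$. In particular we use neither the existence and uniqueness theorems for minimal models of modules nor the homotopy groups of Sullivan realisations.
\end{itemize}
No result of \cite{BM2} is used in our proofs.

Several of the ingredients are familiar from other settings. The link between nilpotent monodromy and modules over cochains goes back to Dwyer's convergence theorem for the Eilenberg--Moore spectral sequence \cite{Dw}; see also \cite[\S1.1]{DAG}. For finite complexes, Mathew identifies modules over cochains with ind-unipotent local systems \cite[\S7]{Mat}; see also \cite[\S5]{BL}. The cellular view of minimal modules can be found in \cite[Part IV]{KM}. The uniqueness principle that we use to compare adjunctions is also recorded in \cite[\S2.1]{NS}.

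\paragraph*{Organisation.}
In Section \ref{S:top} we define flags and describe their limits among parametrised spectra. Section \ref{S:alg} recalls polynomial forms and describes the limits of flags among modules. In Section \ref{S:main} we construct the adjunction and prove Theorem \ref{thm:main}. Section \ref{S:strict}, on which the earlier sections do not depend, realises the adjunction by an explicit Quillen pair and recovers the statement of \cite{BM2} with its original functors.

\paragraph*{Notation and conventions.}
\begin{itemize}
\item Throughout, $X$ is a connected Kan complex with a chosen vertex $x$.
\item We use the elementary theory of stable $\infty$-categories \cite[Chapter 1]{HA}. We write $\Map(-,-)$ for a mapping space and $[-,-]$ for its set of components.
\item Cdgas are rational and non-negatively graded. Modules are $\Z$-graded cochain complexes, with $M[n]^k=M^{k+n}$. Maps of modules are always written in their direction in $\D$, not in $\D^\op$.
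\end{itemize}

\section{Flags of parametrised spectra}
\label{S:top}
In this section we introduce flags and show that they account for exactly the parametrised spectra that occur in the main theorem.

\begin{definition}
Let $U$ be an object of a stable $\infty$-category. A \emph{$U$-flag} is a tower
\[
\dotsb\longrightarrow Q_2\longrightarrow Q_1\longrightarrow Q_0=0
\]
together with \emph{degrees} $k_1\leq k_2\leq\dotsb$ in $\Z\cup\{\infty\}$, tending to $\infty$, such that the fibre of $Q_n\to Q_{n-1}$ is equivalent to $\Sigma^{k_n}U$. When $k_n=\infty$ we require this fibre to be zero; this allows for finite towers.
\end{definition}

An exact functor $F$ carries $U$-flags to $F(U)$-flags with the same degrees.

\subsection{Parametrised spectra}
The $\infty$-category of \emph{$X$-spectra} is $\Sp_X=\mathrm{Fun}(X,\Sp)$. Limits and colimits in it are formed fibrewise. It is the stabilisation of the $\infty$-category $\mathcal S_{/X}\simeq\mathrm{Fun}(X,\mathcal S)$ of spaces over $X$, so there is an adjunction
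\[
\Sigma^\infty_{X+}\colon\mathcal S_{/X}\rightleftarrows\Sp_X:\!\Omega^\infty_X\,.
\]
We write $\spi_kP$ for the $k$-th homotopy group of the fibre $P_x$, regarded as a $\pi_1X$-module. Thus $\spi_kP=[\Sigma^k\Sigma^\infty_{X+}\{x\},P]$. Since $X$ is connected, these groups detect equivalences, and the shifts of $\Sigma^\infty_{X+}\{x\}$ generate $\Sp_X$ under colimits. We call $P$ \emph{$k$-connective} if $\spi_jP=0$ for $j<k$.

An $X$-spectrum $P$ is \emph{rational} if each $\spi_kP$ is a rational vector space. A map is a \emph{rational equivalence} if it induces an isomorphism on $\spi_\ast\otimes\Q$. Smashing the fibres with $H\Q$ is the reflection onto the rational $X$-spectra and is the localisation at the rational equivalences. It sends the constant sphere $S_X=\Sigma^\infty_{X+}X$ to the constant family with fibre $H\Q$, which we denote by $\Q_X$.

\begin{lemma}[Hurewicz]
\label{lem:hur}
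Let $P$ be a $k$-connective $X$-spectrum. Then $[P,\Sigma^j\Q_X]=0$ for $j<k$, and $\spi_k$ induces a bijection
\[
[P,\Sigma^k\Q_X]\cong\Hom_{\pi_1X}(\spi_kP,\Q)\,,
\]
where $\pi_1X$ acts trivially on $\Q$.
\end{lemma}
\begin{proof}
The space $\Map(P,\Sigma^j\Q_X)$ is the limit over $y\in X$ of the spaces $\Map(P_y,\Sigma^jH\Q)$. By the Hurewicz theorem for spectra, these are contractible if $j<k$, and are equivalent to the sets $\Hom(\pi_kP_y,\Q)$ if $j=k$. The limit of a diagram of sets over $X$ is the set of $\pi_1X$-fixed points of its value at $x$.
\end{proof}

\subsection{Nilpotent parametrised spectra}
Let $I$ be the augmentation ideal of $\Z[\pi_1X]$. A $\pi_1X$-module $W$ is \emph{nilpotent} if it has a finite filtration by submodules with trivial action on the quotients. Equivalently, $I^rW=0$ for some $r$.

\begin{definition}
\label{def:nil}
A rational $X$-spectrum $P$ is \emph{of finite type} if each $\spi_kP$ is finite dimensional, \emph{nilpotent} if each $\spi_kP$ is nilpotent, and \emph{bounded below} if it is $k$-connective for some integer $k$. We write $\Nil$ for the full subcategory of $\Sp_X$ on the rational $X$-spectra with all three properties.
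\end{definition}

\begin{proposition}
\label{prop:top}
An $X$-spectrum $P$ lies in $\Nil$ if and only if it is the limit of a $\Q_X$-flag. For any such flag $(Q_n)$, with degrees $(k_n)$, the fibre of $P\to Q_n$ is $k_{n+1}$-connective.
\end{proposition}
\begin{proof}
Let $P$ be the limit of a flag $(Q_n)$. By induction on $n$, the homotopy of $Q_{n-1}$ vanishes above degree $k_n$. The connecting maps in the long exact sequences are therefore zero, and we have exact sequences of $\pi_1X$-modules
\[
0\longrightarrow\spi_\ast\Sigma^{k_n}\Q_X\longrightarrow\spi_\ast Q_n\longrightarrow\spi_\ast Q_{n-1}\longrightarrow0
\qquad(k_n<\infty)\,.
\]
For each $k$, the tower $(\spi_kQ_n)_n$ thus consists of surjections and is eventually constant. By the Milnor sequence its final value is $\spi_kP$. So $\spi_kP$ is an iterated extension of finitely many copies of the trivial module $\Q$, one for each $n$ with $k_n=k$, and $P$ lies in $\Nil$. Moreover $\spi_\ast P\to\spi_\ast Q_n$ is surjective in all degrees and bijective in degrees below $k_{n+1}$, which gives the last assertion.

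Conversely, let $P$ lie in $\Nil$. We construct a tower $\dotsb\to P_1\to P_0=P$ in this subcategory. If $P_{n-1}=0$, put $P_n=0$ and $k_n=\infty$. Otherwise let $W=\spi_{k_n}P_{n-1}$ be the lowest non-zero homotopy group of $P_{n-1}$. By nilpotence $IW$ is a proper subspace of $W$, so there is a $\pi_1X$-invariant linear surjection $\lambda\colon W\to\Q$. Lemma \ref{lem:hur} realises $\lambda$ by a map of $X$-spectra, and we define $P_n$ by the fibre sequence
\[
P_n\longrightarrow P_{n-1}\xrightarrow{\ \lambda\ }\Sigma^{k_n}\Q_X\,.
\]
The homotopy of $P_n$ is that of $P_{n-1}$ with $W$ replaced by $\ker\lambda$. Hence $P_n$ again lies in $\Nil$, the sequence $(k_n)$ is non-decreasing, and it takes each integer value $k$ at most $\dim\spi_kP$ times. It follows that $k_n\to\infty$.

Let $Q_n$ be the cofibre of $P_n\to P$. The fibre of $Q_n\to Q_{n-1}$ is the cofibre of $P_n\to P_{n-1}$, so $(Q_n)$ is a flag with degrees $(k_n)$. The fibre of $P\to\lim Q_n$ is $\lim P_n$, which is zero because each tower $(\spi_kP_n)_n$ is eventually zero.
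\end{proof}

\section{Polynomial forms and differential graded modules}
\label{S:alg}
We now recall what we need from Sullivan's theory, and give the algebraic counterpart of Proposition \ref{prop:top}.

Let $\fA_m$ be the cdga of rational polynomial differential forms on $\Delta^m$. These form a simplicial cdga, and the forms on a simplicial set $Y$ are $\fA(Y)=\mathrm{sSet}(Y,\fA_\bullet)$. The functor $\fA$ takes injections to surjections, and there is a natural isomorphism $H^\bullet\fA(Y)\cong H^\bullet(Y;\Q)$ \cite[\S\S1--2]{BG}. In particular $\fA$ takes weak equivalences to quasi-isomorphisms. The \emph{spatial realisation} of a cdga $A$ is the simplicial set $\fS(A)=\mathrm{cDGA}(A,\fA_\bullet)$.

\begin{remark}
\label{rem:BG}
Suppose that $A$ is cofibrant, connected ($H^0A=\Q$) and of finite homotopical type (its minimal model is degreewise finite dimensional). By the Sullivan--de Rham theorem \cite[Theorem 9.4 and \S10]{BG}, $\fS(A)$ is then a connected Kan complex and the canonical map $A\to\fA\fS(A)$ is a quasi-isomorphism. We use this only to see that the setting of \cite{BM2} satisfies the hypothesis of Theorem \ref{thm:main}.
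\end{remark}

For any cdga $A$, the category $\Mod$ of differential graded $A$-modules has a model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite[Theorem 3.3]{BMR}. Its underlying $\infty$-category $\D$ is stable and has all small limits and colimits. We have $[A[-k],M]=H^kM$, and cohomology commutes with sequential colimits. Suspension is $M\mapsto M[1]$ in $\D$, and hence $M\mapsto M[-1]$ in $\D^\op$.

\begin{definition}
\label{def:fht}
An $A$-module is \emph{minimal} if its underlying graded module is $A\otimes V$, where $V$ has a well-ordered homogeneous basis along which the degree is non-decreasing, and the differential of each basis element is an $A$-linear combination of earlier ones. A module is \emph{of finite homotopical type} if it is equivalent in $\D$ to a minimal module with $V$ degreewise finite dimensional. We write $\Fht$ for the full subcategory of $\D^\op$ on these modules.
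\end{definition}

A minimal module is bounded below, since the first basis element has the least degree. It is also cofibrant, so the equivalence in the definition can always be realised by a quasi-isomorphism out of $A\otimes V$.

\begin{proposition}
\label{prop:alg}
An $A$-module is of finite homotopical type if and only if it is the limit of an $A$-flag in $\D^\op$.
\end{proposition}
\begin{proof}
Read in $\D$, an $A$-flag is a sequence $0=N_0\to N_1\to\dotsb$ with cofibres $A[-k_n]$, and its limit is $\operatorname{colim}N_n$.

Let $A\otimes V$ be minimal with $V$ degreewise finite dimensional. Each basis element has only finitely many predecessors, so the basis is a finite or infinite sequence $v_1,v_2,\dotsc$. The submodules generated by $v_1,\dotsc,v_n$ form a flag with degrees $k_n=|v_n|$ and colimit $A\otimes V$.

Conversely, let $(N_n)$ be a flag. Suppose that $N_{n-1}$ has been identified with a minimal module $M_{n-1}$, starting from $M_0=0$. If $k_n=\infty$, take $M_n=M_{n-1}$. Otherwise $N_n$ is the cofibre of a map $A[-k_n-1]\to M_{n-1}$, and this map is represented by a cocycle $z\in M_{n-1}$. Thus $N_{n-1}\to N_n$ is identified with the inclusion of $M_{n-1}$ in the mapping cone
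\[
M_n=M_{n-1}\oplus Av_n\,,\qquad|v_n|=k_n\,,\quad dv_n=z\,.
\]
These identifications form an equivalence of sequences, so $\operatorname{colim}N_n\simeq\bigcup_nM_n$. The union is minimal, with finitely many generators in each degree, because $(k_n)$ is non-decreasing and tends to $\infty$.
\end{proof}

\section{The fibrewise stable de Rham equivalence}
\label{S:main}
In this section we construct an adjunction that exchanges $\Q_X$ with $A$ and deduce the main theorem. We fix a map of cdgas $\varphi\colon A\to\fA(X)$. For every simplicial set $Y$ over $X$, it makes $\fA(Y)$ into an $A$-module.

\subsection{From modules to spectra}
For an $A$-module $M$, let $\fE(M)\to X$ be the simplicial set over $X$ whose $m$-simplices are the pairs $(\sigma,f)$, where $\sigma\colon\Delta^m\to X$ is a simplex and $f\colon M\to\fA_m$ is a map of $A$-modules for the action defined by $\sigma$. A map $Y\to\fE(M)$ over $X$ is a compatible choice of such an $f$ for each simplex of $Y$, which is the same as a module map $M\to\fA(Y)$. We therefore have an adjunction
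\begin{equation}
\label{eq:unstable}
\fA\colon\mathrm{sSet}_{/X}\rightleftarrows\Mod^\op:\!\fE\,.
\end{equation}
It is Quillen, since $\fA$ takes injections to surjections and weak equivalences to quasi-isomorphisms. Like any Quillen adjunction, it induces an adjunction of underlying $\infty$-categories \cite[Proposition 1.5.1]{Hin}, which we write as $\fA\colon\mathcal S_{/X}\rightleftarrows\D^\op:\!\mathbf R\fE$.

Recall the universal property of stabilisation \cite[Corollary 1.4.2.23]{HA}: a functor that preserves finite limits, from a stable $\infty$-category to an $\infty$-category $\mathcal C$ with finite limits, lifts along $\Omega^\infty\colon\Sp(\mathcal C)\to\mathcal C$ to an exact functor, uniquely up to equivalence. Applied to $\mathbf R\fE$, it gives a unique exact functor
\[
\fP\colon\D^\op\longrightarrow\Sp_X\qquad\text{with}\qquad\Omega^\infty_X\fP\simeq\mathbf R\fE\,.
\]
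Informally, $\fP(M)$ is the $\Omega$-spectrum over $X$ with spaces $\mathbf R\fE(M[-n])$.

\begin{proposition}
\label{prop:adj}
The functor $\fP$ has an exact left adjoint $\fM\colon\Sp_X\to\D^\op$, and $\fM(\Sigma^\infty_{X+}Y)\simeq\fA(Y)$ naturally in $Y$. The values of $\fP$ are rational, and $\fM$ inverts rational equivalences.
\end{proposition}
\begin{proof}
For $Y$ over $X$ and $j\in\Z$, exactness of $\fP$ gives natural equivalences
\[
\Map(\Sigma^j\Sigma^\infty_{X+}Y,\fP M)\simeq\Map\big(Y,\mathbf R\fE(M[j])\big)\simeq\Map\big(M,\fA(Y)[-j]\big)\,.
\]
The class of $X$-spectra $P$ for which $M\mapsto\Map(P,\fP M)$ is representable on $\D$ thus contains every $\Sigma^j\Sigma^\infty_{X+}Y$. It is closed under colimits because $\D$ has limits, so it is all of $\Sp_X$. Hence $\fM$ exists and has the stated values. It is exact, being an adjoint between stable $\infty$-categories.

Taking $Y=\{x\}$, for which $\fA(Y)=\Q$, we find
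\begin{equation}
\label{eq:fibre}
\spi_k\fP M\cong\big[M,\Q[-k]\big]\,.
\end{equation}
This is a rational vector space, so $\fP M$ is rational. Consequently $[M,\fM(-)]\cong[-,\fP M]$ inverts rational equivalences for every $M$, and so does $\fM$.
\end{proof}

We write $\eta_P\colon P\to\fP\fM P$ and $\varepsilon_M\colon M\to\fM\fP M$ for the unit and the counit.

\begin{lemma}
\label{lem:base}
There is an equivalence $\fP(A)\simeq\Q_X$. If $\varphi$ is a quasi-isomorphism, then $\varepsilon_A$ and $\eta_{\Q_X}$ are equivalences; in particular $\fM(\Q_X)\simeq A$.
\end{lemma}
\begin{proof}
Let $u\colon S_X\to\fP(A)$ be adjoint to the module map $\varphi\colon A\to\fA(X)\simeq\fM(S_X)$. By \eqref{eq:fibre}, the homotopy of $\fP(A)$ is $[A,\Q]=\Q$, concentrated in degree zero. By naturality with respect to $\{x\}\to X$, the map $u$ sends $1\in\spi_0S_X$ to the class of the composite $A\to\fA(X)\to\fA(\{x\})=\Q$, which is $1$. So $u$ is a rational equivalence with rational target, and it identifies $\fP(A)$ with the rationalisation $\Q_X$ of $S_X$.

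By the definition of $u$ we have $\varphi\simeq\fM(u)\circ\varepsilon_A$, and $\fM(u)$ is an equivalence by Proposition \ref{prop:adj}. Hence $\varepsilon_A$ is an equivalence exactly when $\varphi$ is. In that case the triangle identity $\fP(\varepsilon_A)\circ\eta_{\fP A}\simeq\mathrm{id}$ shows that $\eta_{\fP A}$ is an equivalence as well.
\end{proof}

\subsection{Algebraic models for nilpotent parametrised spectra}
It remains to compare the two kinds of flag.

\begin{theorem}
\label{thm:main}
Let $X$ be a connected space and let $\varphi\colon A\to\fA(X)$ be a quasi-isomorphism of cdgas. Then $(\fM\dashv\fP)$ restricts to an adjoint equivalence
\[
\fM\colon\Nil\;\rightleftarrows\;\Fht\;:\!\fP\,.
\]
\end{theorem}
\begin{proof}
The functors $\fM$ and $\fP$ are exact and exchange $\Q_X$ with $A$ (Lemma \ref{lem:base}), so each carries flags to flags. The unit and counit are equivalences on all shifts of $\Q_X$ and of $A$. By induction along the tower, they are equivalences on every term of a flag.

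We claim that both functors preserve the limits of flags. This is clear for the right adjoint $\fP$. For $\fM$, let $P$ be the limit of a $\Q_X$-flag $(Q_n)$ and let $P_n$ be the fibre of $P\to Q_n$, which is $k_{n+1}$-connective by Proposition \ref{prop:top}. Lemma \ref{lem:hur} gives
\[
H^j(\fM P_n)=\big[A[-j],\fM P_n\big]\cong[P_n,\Sigma^j\Q_X]=0\qquad\text{for }j<k_{n+1}\,.
\]
The cofibre sequence $\fM Q_n\to\fM P\to\fM P_n$ then shows that $H^j(\fM Q_n)\to H^j(\fM P)$ is bijective for $j<k_{n+1}$. As $k_n\to\infty$, the map $\operatorname{colim}\fM Q_n\to\fM P$ is an equivalence in $\D$. This proves the claim.

By Propositions \ref{prop:top} and \ref{prop:alg}, the two subcategories consist precisely of the limits of flags. Each functor therefore maps one subcategory into the other. By the claim, the unit or counit at the limit of a flag is the limit, in $\Sp_X$ or $\D^\op$, of the units or counits at its terms. It is therefore an equivalence.
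\end{proof}

\begin{remark}
The hypothesis on $\varphi$ cannot be weakened: we saw in Lemma \ref{lem:base} that it is equivalent to the invertibility of $\varepsilon_A$. Note also that $\fM$ preserves the degrees of a flag. The proof thus produces a minimal model of $\fM P$ with exactly $\dim\spi_kP$ generators in degree $k$.
\end{remark}

\section{A strict form of the adjunction}
\label{S:strict}
In \cite{BM2} the equivalence is stated for the derived functors of a Quillen pair. In this final section we write that pair down directly and identify its derived functors with $\fM$ and $\fP$.

Let $\Sp^{\mathbb N}_X$ be the category of sequences $(P_n)_{n\geq0}$ of retractive simplicial sets over $X$ with structure maps $\sigma_n\colon\Sigma_XP_n\to P_{n+1}$. We use the following facts from \cite[Section 2.1]{BM0}. The stable model structure on $\Sp^{\mathbb N}_X$ is a left Bousfield localisation of the one with levelwise fibrations and weak equivalences. Its fibrant objects are the levelwise fibrant $\Omega_X$-spectra. It presents $\Sp_X$, with $\Omega^\infty_X$ given on fibrant objects by $P\mapsto P_0$.

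For a retractive space $Z$, let $\rA(Z)$ be the module of forms on $Z$ that vanish on the section $X\subset Z$. The zero section makes $\fE(M)$ retractive, and \eqref{eq:unstable} yields a Quillen adjunction $(\rA\dashv\fE)$ between retractive spaces and $\Mod^\op$. The module $\rA(\Sigma_XZ)$ consists of the forms on $\Delta^1\times Z$ that vanish on $\partial\Delta^1\times Z\cup\Delta^1\times X$. Writing $t$ for the coordinate on $\Delta^1$, we obtain a natural module map
\[
\tau\colon\rA(Z)[-1]\longrightarrow\rA(\Sigma_XZ)\,,\qquad\omega\longmapsto dt\wedge\omega\,.
\]
Its conjugate is a natural map $\tau^\vee\colon\fE(M)\to\Omega_X\fE(M[-1])$. Let $\fP_A(M)$ be the sequential spectrum with spaces $\fE(M[-n])$ and adjoint structure maps $\tau^\vee$. The functor $\fP_A$ has the left adjoint
\[
\fM_A(P)=\Big\{(\omega_n)\in\prod_{n\geq0}\rA(P_n)[n]\;\Big|\;\sigma_n^\ast\omega_{n+1}=\tau(\omega_n)\text{ for all }n\Big\}\,.
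\]

\begin{remark}
For $X=\fS(A)$ with its canonical map $\varphi$, these are the functors of \cite[\S4.1]{BM2}. There the $n$-th space of $\fP_A(M)$ is defined as the spatial realisation of the free $A$-algebra on the universal non-negatively graded quotient of $M[-n]$. An $m$-simplex of that space is a cdga map $A\to\fA_m$ together with a module map $M[-n]\to\fA_m$, that is, an $m$-simplex of $\fE(M[-n])$. The structure maps there are likewise induced by multiplication by $dt$.
\end{remark}

\begin{proposition}
\label{prop:strict}
The adjunction $\fM_A\colon\Sp^{\mathbb N}_X\rightleftarrows\Mod^\op:\!\fP_A$ is Quillen for the stable model structure, and its derived adjunction is $(\fM\dashv\fP)$.
\end{proposition}
\begin{proof}
First, $\tau$ is a quasi-isomorphism. Let $C$ be the complex of forms on $\Delta^1\times Z$ that vanish on $\{0\}\times Z\cup\Delta^1\times X$. It is acyclic, since the inclusion of this subcomplex is a weak equivalence. Restriction to $\{1\}\times Z$ gives an exact sequence
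\[
0\longrightarrow\rA(\Sigma_XZ)\longrightarrow C\longrightarrow\rA(Z)\longrightarrow0
\]
with linear section $\omega\mapsto t\omega$. Its connecting isomorphism sends a cocycle $\omega$ to $d(t\omega)=\tau(\omega)$, as required.

The conjugate of a natural weak equivalence of left Quillen functors is a weak equivalence on fibrant objects \cite[Corollary 1.4.4]{Hov}. So $\fP_A$ sends fibrant objects of $\Mod^\op$ to fibrant $\Omega_X$-spectra. Since $\fE$ is right Quillen, $\fP_A$ also sends fibrations and acyclic fibrations to levelwise ones. Levelwise acyclic fibrations are stable acyclic fibrations, and levelwise fibrations between stably fibrant objects are stable fibrations \cite[Proposition 3.3.16]{Hir}. Thus $\fP_A$ preserves acyclic fibrations, and fibrations between fibrant objects. This suffices for the adjunction to be Quillen \cite[Proposition 8.5.4]{Hir}.

Finally, $\mathbf R\fP_A$ is exact, and $\Omega^\infty_X\mathbf R\fP_A\simeq\mathbf R\fE$ because $\fP_A(M)_0=\fE(M)$. These two properties characterise $\fP$. Hence $\mathbf R\fP_A\simeq\fP$, and so $\mathbf L\fM_A\simeq\fM$.
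\end{proof}

We conclude by recovering the main theorem of \cite{BM2}, both as it is stated in \S4.2 of that article and as it is stated in the introduction there.

\begin{corollary}
Let $A$ be a cofibrant connected cdga. Suppose either that $A$ is of finite homotopical type and $X=\fS(A)$, or that $X$ is a nilpotent space with finite Betti numbers and $A$ is a model of $X$. Then there is an adjoint equivalence of categories
\[
\mathbf L\fM_A\colon Ho(\Sp_X)^{\Q}_{\mathrm{f.t.,nil,bbl}}\;\rightleftarrows\;Ho(\Mod)^\op_{\mathrm{f.h.t.}}\;:\!\mathbf R\fP_A\,.
\]
\end{corollary}
\begin{proof}
In the first case, Remark \ref{rem:BG} provides a quasi-isomorphism $A\to\fA(X)$. In the second, $A$ and $\fA(X)$ are isomorphic in the homotopy category of cdgas. The isomorphism is represented by a quasi-isomorphism $A\to\fA(X)$, because $A$ is cofibrant and every cdga is fibrant. Now apply Theorem \ref{thm:main} and Proposition \ref{prop:strict}, and pass to homotopy categories.
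\end{proof}

\end{document}
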